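\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqq}{\mathbb{F}_{q^2}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The branching law for finite unitary groups]{A short proof of the Gan-Gross-Prasad branching law for finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


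\begin{abstract}
Liu and Wang determined the Bessel and Fourier-Jacobi multiplicities of the unipotent representations of finite unitary groups. We give a short proof of their theorem, for every odd $q$, which uses neither the theta correspondence nor Reeder's formula. Two elementary identities for $\GL_n$ are carried over to $\UU_n$ by Ennola duality for Green functions, and the branching law then follows from Mackey's formula and Pieri's rule.
\end{abstract}

\maketitle

\section{Introduction}

The restriction problem of Gross and Prasad \cite{GP}, in the general form given by Gan, Gross and Prasad \cite{GGP1}, attaches a multiplicity to a pair of irreducible representations of two classical groups. Over a local field this multiplicity is at most one. Over a finite field it can be larger, and the problem is to compute it. For unitary groups, D.~Liu and Z.~Wang \cite{LW2} did so whenever one of the two representations is unipotent. The purpose of this paper is to give a short proof of their result.

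We first fix the notation. Let $q$ be a power of an odd prime, and write $\UU_n$ for the finite group $\UU_n(\Fq)$. Representations are complex and are identified with their characters, and $\langle\, ,\rangle$ is the usual inner product of class functions. For irreducible representations $\pi$ of $\UU_n$ and $\pi'$ of $\UU_m$ with $n\geq m$, the multiplicity in question is
\[
m(\pi,\pi'):=\langle \pi\otimes\bar\nu,\pi'\rangle_H=\langle \pi,\Ind_H^{\UU_n}(\nu\otimes\pi')\rangle_{\UU_n}.
\]
Here $(H,\nu)$ is the Bessel datum if $n-m$ is odd and the Fourier-Jacobi datum if $n-m$ is even; both are recalled in Section \ref{sec4}. In the two basic cases $H=\UU_m$, and $\nu$ is trivial if $m=n-1$ and is the Weil character
\begin{equation}\label{weil}
\omega_n(g)=(-1)^n(-q)^{\dim\ker(g-1)}
\end{equation}
if $m=n$. For $n<m$ we put $m(\pi,\pi'):=m(\pi',\pi)$.

Let $\pi_\lambda$ be the unipotent representation of $\UU_n$ attached in \cite{LS} to a partition $\lambda$ of $n$, so that $\pi_{[n]}$ is trivial. Two partitions $\lambda$ and $\lambda'$, padded with zeros, are {\sl close} if $|\lambda_i-\lambda_i'|\leq 1$ for all $i$. As in \cite{AMR}, they are {\sl $2$-transverse} if in addition
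\[
c_j(\lambda,\lambda'):=\#\{i : \lambda_i=\lambda'_i=j\}
\]
is even for all $j\geq1$. The first theorem of Liu and Wang reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{LW2}}]\label{thm1}
For any partitions $\lambda$ and $\lambda'$, the multiplicity $m(\pi_\lambda,\pi_{\lambda'})$ equals $1$ if $\lambda$ and $\lambda'$ are $2$-transverse, and equals $0$ otherwise.
\end{theorem}

Their second theorem allows the second representation to be arbitrary. For a semisimple $s\in\UU_\ell$, let $\cE(\UU_\ell,s)$ be its Lusztig series, and let $\pi_s^{reg}$ be the unique member of this series that occurs in the Gelfand-Graev character $\Gamma_\ell$. Write $1\notin s$ when $s-1$ is invertible. Up to sign, every irreducible representation of a unitary group is obtained by Deligne-Lusztig induction from some $\pi\otimes\pi_{\lambda'}$ with $\pi\in\cE(\UU_\ell,s)$ and $1\notin s$.

\begin{theorem}[{\cite[Theorem 1.2]{LW2}}]\label{thm2}
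Let $\lambda$ be a partition of $n$, let $\lambda'$ be a partition of $m$, and let $\pi\in\cE(\UU_\ell,s)$ with $1\notin s$. Let $\sigma$ be the irreducible representation $\pm R_{\UU_\ell\times\UU_m}^{\UU_{\ell+m}}(\pi\otimes\pi_{\lambda'})$. Then
\[
m(\pi_\lambda,\sigma)=
\begin{cases}
1, & \text{if $\pi=\pi_s^{reg}$ and $\lambda$, $\lambda'$ are $2$-transverse},\\
0, & \text{otherwise}.
\end{cases}
\]
\end{theorem}

In \cite{LW2}, Theorem \ref{thm1} is proved by an induction with see-saw pairs, which alternates between the two models and splits into cases according to the first rows of the partitions. It rests on the explicit theta correspondence of \cite{AMR}, and hence on Srinivasan's decomposition of the Weil representation \cite{S}. Theorem \ref{thm2} also needs Reeder's multiplicity formula \cite{R}, as extended to unitary groups in \cite{LW1}. Later, Wang \cite{W} used Reeder's formula to reduce the Bessel multiplicities of arbitrary representations to the unipotent case. Liu, Ma and Shi \cite{LMS} combined Reeder's asymptotic method with the geometric Weil representation to compute the Fourier-Jacobi multiplicities of Deligne-Lusztig characters.

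We use none of these results, and instead read off both theorems from one formula. Put $\gamma_j=(-1)^{\lfloor j/2\rfloor}\Gamma_j$. For a class function $f$ on $\UU_n$, define its {\sl derivative} $f^{(j)}$, a class function on $\UU_{n-j}$, by requiring that
$\langle f^{(j)},f'\rangle=\langle f,R^{\UU_n}_{\UU_j\times\UU_{n-j}}(\gamma_j\otimes f')\rangle$ for all $f'$.

\begin{theorem}\label{thm3}
For all irreducible representations $\pi$ of $\UU_n$ and $\pi'$ of $\UU_m$,
\[
m(\pi,\pi')=(-1)^{\lfloor n/2\rfloor+\lfloor m/2\rfloor}\sum_{i=0}^{\min(n,m)}(-1)^i\,\big\langle \pi^{(n-i)},\pi'^{(m-i)}\big\rangle_{\UU_i}.
\]
\end{theorem}

The argument has three steps. For $\GL_n(\Fq)$, the mirabolic subgroup expresses both restriction to $\GL_{n-1}(\Fq)$ and multiplication by $q^{\dim\ker(g-1)}$ in terms of derivatives. These two identities amount to identities between Green polynomials, so we may replace $q$ by $-q$, and this settles the two basic cases. Next, Mackey's formula exhibits each of the other models as the commutator of a basic one with parabolic induction, which gives Theorem \ref{thm3}. Finally, derivatives of unipotent representations are given by Pieri's rule. For close partitions the alternating sum then factors, up to sign, as
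\[
\prod_{j\geq1}\big(1-1+\cdots+(-1)^{c_j(\lambda,\lambda')}\big),
\]
and this is where $2$-transversality comes from.

We add some remarks on the inputs and on the origin of the ideas.
\begin{itemize}
\item Apart from standard Deligne-Lusztig theory and the construction of the Weil representation, the one substantial theorem we quote is Ennola duality for Green functions (Theorem \ref{ennola}), due to Hotta-Springer and Kawanaka. It describes the character table of $\UU_n$ and makes no reference to branching. No condition on the size of $q$ is needed for either model.

\item Derivatives, and their use for restriction in $\GL_n$, come from \cite{BZ} and \cite[\S13]{Z}; the branching law for $\GL_n(\Fq)$ goes back to Thoma \cite{T}. The algebra of Section \ref{sec2} is that of Green and Ennola \cite{Gr,E}. Its unitary version, including the Gelfand-Graev characters, is developed by Thiem and Vinroot \cite{TV1,TV2}. The operators $A_k$ of Section \ref{sec3} are Hall-Littlewood analogues of the operators $D_k$ of \cite{GHT}. Ennola duality has been applied to tensor product multiplicities in \cite{LR}.

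\item The orbit computations of Section \ref{sec4} are those of \cite[Theorems 15.1 and 16.1]{GGP1}, used over finite fields in \cite{GGP2,LW1,LW2}. In those works the closed orbit is made to contribute nothing by hypotheses on the representations. We keep its contribution, and no hypothesis is needed.

\item The normalization \eqref{weil} is G\'erardin's \cite{Ger}. It differs by a quadratic character from the restriction of the Weil character of $\mathrm{Sp}_{2n}(\Fq)$, see \cite[\S2.3]{LMS}. It is the normalization in force in \cite{LW2}, where the induction starts from $\langle\omega_1,\mathbf 1\rangle=0$.
\end{itemize}

Section \ref{sec2} collects what we need about Deligne-Lusztig characters. The basic cases are treated in Section \ref{sec3}, and Theorem \ref{thm3} is proved in Section \ref{sec4}. Theorems \ref{thm1} and \ref{thm2} are deduced in Section \ref{sec5}.

\section{Deligne-Lusztig characters}\label{sec2}

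In this section and the next, $G_n$ denotes $\GL_n(\Fq)$ if $\epsilon=1$ and $\UU_n$ if $\epsilon=-1$. Rational tori and Levi subgroups are named by their groups of rational points.

\subsection{The algebra of class functions}\label{ssec2.1}
Let $\cC_n$ be the space of class functions on $G_n$, and let $\cC=\bigoplus_{n\geq0}\cC_n$ be the orthogonal direct sum. We regard its elements as functions on the disjoint union of the $G_n$. Deligne-Lusztig induction defines a product
\[
f\circ f':=R_{G_n\times G_m}^{G_{n+m}}(f\otimes f'),\qquad f\in\cC_n,\ f'\in\cC_m.
\]

Up to conjugacy, the maximal tori of $G_n$ are the $T_\rho=T_{\rho_1}\times T_{\rho_2}\times\cdots$, where $\rho$ is a partition of $n$ and $T_d\subset G_d$ is cyclic of order $q^d-\epsilon^d$. The rational Weyl group of $T_\rho$ is the centralizer in $S_n$ of a permutation of cycle type $\rho$. Let $z_\rho$ be the order of this centralizer and $\sgn(\rho)$ the sign of the permutation.

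Let $\cB$ be the set of distinct Deligne-Lusztig characters $R_{T_d,\theta}\in\cC_d$, for all $d\geq1$ and all $\theta$. By transitivity of induction,
\[
R_{T_\rho,\theta_1\otimes\theta_2\otimes\cdots}=R_{T_{\rho_1},\theta_1}\circ R_{T_{\rho_2},\theta_2}\circ\cdots,
\]
and these characters span $\cC$ by \cite{LS}. The orthogonality relations \cite[Theorem 6.8]{DL} state that nonconjugate pairs $(T,\theta)$ give orthogonal characters, and that $\|R_{T,\theta}\|^2$ is the order of the stabilizer of $\theta$ in the rational Weyl group. Hence {\sl $\cC$ is the polynomial algebra on $\cB$}, distinct monomials are orthogonal, and
\begin{equation}\label{norm}
\Big\|\prod_{b\in\cB}b^{k_b}\Big\|^2=\prod_{b\in \cB}k_b!\,\|b\|^{2k_b}.
\end{equation}
In particular, the adjoint of multiplication by $b$ is $\|b\|^2\,\partial/\partial b$.

Put $p_d=R_{T_d,1}$, so that $\|p_d\|^2=d$. We identify the subalgebra $\Lambda=\mathbb C[p_1,p_2,\ldots]$ isometrically with the algebra of symmetric functions, the $p_d$ being the power sums. The definition of $\pi_\lambda$ in \cite{LS} then reads
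\[
\pi_\lambda=\pm\sum_\rho z_\rho^{-1}\chi^\lambda(\rho)R_{T_\rho,1}=\pm s_\lambda,
\]
where $\chi^\lambda$ is the irreducible character of $S_n$ and $s_\lambda$ is the Schur function.

The semisimple class dual to $(T_\rho,\theta_1\otimes\theta_2\otimes\cdots)$ has the eigenvalue $1$ exactly when some $\theta_i$ is trivial. So if $1\notin s$, every $\pi\in\cE(G_\ell,s)$ is a polynomial in the elements of $\cB$ other than the $p_d$.

\subsection{Regular characters and derivatives}
Define
\begin{equation}\label{gamma}
\gamma_n:=\sum_{(T_\rho,\theta)\bmod G_n}\sgn(\rho)\frac{R_{T_\rho,\theta}}{\|R_{T_\rho,\theta}\|^2}
=\sum_{|\rho|=n}\frac{\sgn(\rho)}{z_\rho}\sum_\theta R_{T_\rho,\theta}.
\end{equation}
By \cite[Theorem 10.7]{DL}, the Gelfand-Graev character $\Gamma_n=\sum_{(s)}\pi_s^{reg}$ is the same sum with $\sgn(\rho)$ replaced by $(-1)^{\mathrm{rk}\,G_n-\mathrm{rk}\,T_\rho}$, where $\mathrm{rk}$ is the $\Fq$-rank. The rank of $T_\rho$ is the number of parts of $\rho$ if $\epsilon=1$, and the number of even parts if $\epsilon=-1$. Thus $\gamma_n=\Gamma_n$ in the first case and $\gamma_n=(-1)^{\lfloor n/2\rfloor}\Gamma_n$ in the second.

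As in the introduction, let $f\mapsto f^{(j)}$ be the adjoint of $f\mapsto\gamma_j\circ f$. Put $f^{(j)}=0$ for $j<0$, and
\[
\cD f:=\sum_{j\geq0}f^{(j)}.
\]
For $f\in\cC_n$, the constant term of $\cD f$ is $f^{(n)}=\langle f,\gamma_n\rangle$.

\begin{lemma}\label{taylor}
The map $\cD$ is the algebra automorphism of $\cC$ that sends each $b\in\cB$ of degree $d$ to $b+(-1)^{d-1}$.
\end{lemma}

\begin{proof}
By \eqref{norm} and \eqref{gamma}, $\sum_j\gamma_j=\exp\big(\sum_b(-1)^{\deg b-1}\,b/\|b\|^2\big)$. Taking adjoints gives $\cD=\exp\big(\sum_b(-1)^{\deg b-1}\,\partial/\partial b\big)$, and the lemma is Taylor's formula.
\end{proof}

\subsection{Green functions}
By the character formula \cite[Theorem 4.2]{DL}, the average
\[
Q_\rho:=|T_\rho|^{-1}\sum_\theta R_{T_\rho,\theta}
\]
is the Green function of $T_\rho$, extended by zero outside the unipotent elements. This definition, Lemma \ref{taylor} and \eqref{gamma} give
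\begin{equation}\label{green}
\begin{gathered}
Q_\rho=Q_{\rho_1}\circ Q_{\rho_2}\circ\cdots,\qquad \cD Q_d=Q_d+(-1)^{d-1},\\
\epsilon^j\gamma_j=\sum_{|\rho|=j}\frac{\sgn(\rho)}{z_\rho}\prod_i\big((\epsilon q)^{\rho_i}-1\big)\,Q_\rho.
\end{gathered}
\end{equation}

The unipotent classes of $G_n$ are indexed by their Jordan types. The following theorem is due to Green \cite{Gr} for $\epsilon=1$. For $\epsilon=-1$ it was proved by Hotta and Springer \cite{HS} in large characteristic and by Kawanaka \cite{K} in general; see also \cite[\S4]{TV1}.

\begin{theorem}[Ennola duality]\label{ennola}
For partitions $\rho$ and $\mu$ of $n$ there is a polynomial $Q_\rho^\mu(t)$, independent of $q$ and $\epsilon$, such that the value of $Q_\rho$ on the unipotent class of type $\mu$ is $Q_\rho^\mu(\epsilon q)$.
\end{theorem}

Let $\cC^{u}\subset\cC$ be the space of functions supported on unipotent elements. The $Q_\rho$ are nonzero and mutually orthogonal, so by counting they form a basis of $\cC^u$. In particular $\cC^u$ is a subalgebra containing every $\gamma_j$. Let $\cC'\subset \cC$ be the space of functions supported on elements without the eigenvalue $1$.

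Every $g\in G_n$ is conjugate to a block sum $u\oplus g'$, where $u$ is unipotent and $g'-1$ is invertible. The classes of $u$ and $g'$ are determined by $g$, and the centralizer of $u\oplus g'$ is the product of their centralizers.

\begin{lemma}\label{local}
For $f\in\cC^u$, $f'\in\cC'$ and $u,g'$ as above, $(f\circ f')(u\oplus g')=f(u)f'(g')$. Hence multiplication is an isometric isomorphism $\cC^u\otimes\cC'\to\cC$.
\end{lemma}

\begin{proof}
We may assume that $f\otimes f'$ is a function on a single Levi subgroup $L=G_a\times G_{n-a}$. If an element lies in its support, then the centralizer of its semisimple part is contained in $L$. For a function with such support, the character formula \cite[Proposition 12.2]{DM} for $R_L^{G_n}$ reduces to the formula for ordinary induction from $L$. Both assertions now follow from the description of classes and centralizers just given.
\end{proof}

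\section{The basic cases}\label{sec3}

For $k\in\mathbb Z$, define an operator $A_k$ on $\cC$, which lowers degrees by $k$, by
\[
A_kf:=\sum_{j\geq0}\epsilon^j\,\gamma_j\circ f^{(j+k)}.
\]
In this section we identify $A_0$ and $A_1$.

\subsection{The mirabolic subgroup}
Take $\epsilon=1$. Let $Z_j\subset G_j$ be the upper unitriangular group, and put $\psi_j(z)=\psi(z_{1,2}+\cdots+z_{j-1,j})$ for a nontrivial additive character $\psi$. Thus $\gamma_j=\Ind_{Z_j}^{G_j}\psi_j$. For $0\leq j\leq n$ let
\[
M_{n,j}=\left\{\begin{pmatrix}g&*\\0&z\end{pmatrix} : g\in G_{n-j},\ z\in Z_j\right\},
\]
and let $M_n=M_{n,1}$ be the mirabolic subgroup. Since $\circ$ is now parabolic induction,
\begin{equation}\label{stages}
\Ind_{M_{n,j}}^{G_n}(f\otimes\psi_j)=\gamma_j\circ f,\qquad f\in\cC_{n-j}.
\end{equation}
By Frobenius reciprocity, the derivative $\pi^{(j)}$ of a representation $\pi$ is therefore the subspace on which the subgroup $\{g=1\}$ of $M_{n,j}$ acts through $\psi_j$. We recall the following classical fact \cite[\S13]{Z} together with its proof.

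\begin{lemma}\label{mira}
For $f\in\cC_n$ with $n\geq1$, we have $f|_{M_n}=\sum_{j=1}^n\Ind_{M_{n,j}}^{M_n}(f^{(j)}\otimes\psi_j)$.
\end{lemma}

\begin{proof}
For $j\geq 1$ the above description of $\pi^{(j)}$ makes sense for any representation $\pi$ of $M_n$, and we prove the formula for all such $\pi$ by induction on $n$. Write $M_n=G_{n-1}\ltimes K$ with $K=\Fq^{n-1}$. The $K$-fixed vectors give the term $j=1$. If $n>1$, the nontrivial characters of $K$ form one orbit, and the stabilizer of $a\mapsto\psi(a_{n-1})$ is $M_{n-1}\ltimes K$. So the rest of $\pi$ is induced from the eigenspace of this character. Apply the induction hypothesis to this eigenspace as a representation of $M_{n-1}$. Since $M_{n-1,j-1}\ltimes K=M_{n,j}$, we obtain the terms $j\geq2$.
\end{proof}

\subsection{From $q$ to $-q$}

\begin{proposition}\label{basic}
Let $\epsilon=\pm1$. For all $f\in\cC$ and $g\in G_n$,
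\[
(A_0f)(g)=(\epsilon q)^{\dim\ker(g-1)}f(g),\qquad (A_1f)(g)=f(g\oplus1).
\]
\end{proposition}

\begin{proof}
(i) Suppose that $\epsilon=1$. Both identities are clear on $\cC_0$, so let $f\in\cC_n$ with $n\geq1$. The group $M_n$ is the stabilizer of a nonzero row vector, so $\Ind_{M_n}^{G_n}\mathbf 1$ has the value $q^{\dim\ker(g-1)}-1$ at $g$. Inducing Lemma \ref{mira} to $G_n$ and using \eqref{stages}, we get
\[
f\otimes\Ind_{M_n}^{G_n}\mathbf 1=\sum_{j\geq1}\gamma_j\circ f^{(j)}=A_0f-f.
\]
For $j\geq1$ we also have $M_n=G_{n-1}M_{n,j}$ and $G_{n-1}\cap M_{n,j}=M_{n-1,j-1}$. Restricting Lemma \ref{mira} to $G_{n-1}$ therefore gives
\[
f|_{G_{n-1}}=\sum_{j\geq1}\gamma_{j-1}\circ f^{(j)}=A_1f.
\]

(ii) Suppose that $f=Q_\rho$. By \eqref{green} and the multiplicativity of $\cD$, there are polynomials $a^k_{\rho\alpha}(t)$, independent of $q$ and $\epsilon$, such that $A_kQ_\rho=\sum_\alpha a^k_{\rho\alpha}(\epsilon q)Q_\alpha$. All the functions to be compared vanish outside the unipotent elements. So by Theorem \ref{ennola}, the proposition for $Q_\rho$ says that the equations
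\[
\sum_\alpha a^0_{\rho\alpha}(t)Q_\alpha^\mu(t)=t^{l(\mu)}Q_\rho^\mu(t),\qquad
\sum_\alpha a^1_{\rho\alpha}(t)Q_\alpha^{\mu}(t)=Q_\rho^{[\mu,1]}(t)
\]
hold at $t=\epsilon q$. Here $\mu$ runs over the partitions of $|\rho|$ and of $|\rho|-1$ respectively, and $l(\mu)$ is the number of parts. By (i), these polynomial equations hold whenever $t$ is an odd prime power. Hence they hold identically, and in particular at $t=-q$.

(iii) In general, identify $\cC$ with $\cC^u\otimes\cC'$ by Lemma \ref{local}. Multiplication by $\gamma_j\in\cC^u$ acts only on the first factor. Hence so does its adjoint, and so does $A_k$. By the formula in Lemma \ref{local}, the same is true of the two operators on the right-hand sides of the proposition. It is therefore enough to compare them on $\cC^u$, which was done in (ii).
\end{proof}

\section{Bessel and Fourier-Jacobi models}\label{sec4}

From now on $\epsilon=-1$. By Proposition \ref{basic}, for $f\in\cC_n$ we have
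\begin{equation}\label{basic2}
\omega_n\otimes f=(-1)^nA_0f,\qquad f|_{\UU_{n-1}}=A_1f,
\end{equation}
where the restriction is read as $0$ if $n=0$.

Let $W$ be a nondegenerate hermitian space of dimension $m$ over $\Fqq$. For $r\geq1$ put
\[
V=X\oplus W\oplus Y,
\]
where $X$ and $Y$ are totally isotropic and orthogonal to $W$, with dual bases $x_1,\ldots,x_r$ and $y_1,\ldots,y_r$. Let $P$ be the stabilizer of $X$ in $\UU(V)$. An element $h\in P$ induces $h_X\in\GL_r(\Fqq)$ on $X$ and $h_W\in\UU_m$ on $X^\perp/X=W$, and we pull back class functions along these two maps without comment. Taking $M_r$, $Z_r$ and $\psi_r$ over the field $\Fqq$, set
\[
P_M=\{h\in P : h_X\in M_r\},\qquad P_Z=\{h\in P : h_X\in Z_r\}.
\]
Note that $M_r$ is the stabilizer of the linear form $(\,\cdot\,,y_r)$ on $X$.

Consider the virtual character $\tau=(-1)^{r-1}R_{T_r,1}$ of $\GL_r(\Fqq)$. Lemma \ref{taylor}, for the general linear groups over $\Fqq$, gives $\cD\tau=\tau+1$. So by Lemma \ref{mira},
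\begin{equation}\label{tau}
\tau|_{M_r}=\Ind_{Z_r}^{M_r}\psi_r.
\end{equation}
The torus $T_r$ of $\GL_r(\Fqq)$ is the torus $T_{2r}$ of $\UU_{2r}$. By transitivity of induction, for $f\in\cC_m$,
\[
\tau\rtimes f:=\Ind_P^{\UU(V)}(\tau\otimes f)=(-1)^{r-1}p_{2r}\circ f.
\]
Since $\cD p_{2r}=p_{2r}-1$, we have $(\tau\rtimes f)^{(j)}=\tau\rtimes f^{(j)}+(-1)^rf^{(j-2r)}$, and therefore
\begin{equation}\label{comm}
A_k(\tau\rtimes f)=\tau\rtimes A_kf+(-1)^rA_{k-2r}f.
\end{equation}
We now compute the left-hand side for $k=1$ and $k=0$ in a second way.

\subsection{The Bessel case}
Let $n=m+2r-1$. Write $x_r=v+v_0$ with $v=(x_r+y_r)/2$ and $v_0=(x_r-y_r)/2$. These two vectors are anisotropic and orthogonal. Realize $\UU_n=\UU(v^\perp)$ as the stabilizer of $v$ in $\UU(V)$, and put
\[
H=P_Z\cap\UU_n,\qquad \nu=\psi_r|_H.
\]
This is the Bessel datum of \cite[\S12]{GGP1} and \cite[(1.2)]{LW1}. Indeed $hx_r-x_r=hv_0-v_0$ for $h\in\UU_n$. So $H$ is the semidirect product of $\UU(W)$ with the unipotent radical of the stabilizer in $\UU_n$ of the flag defined by $x_1,\ldots,x_{r-1}$. The character $\nu$ is trivial for $r=1$, and for $r>1$ it is
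\[
\nu(h)=\psi\Big(\sum_{i=1}^{r-2}(hx_{i+1},y_i)+(hv_0,y_{r-1})\Big).
\]

\begin{proposition}\label{bessel}
For $f\in\cC_m$, we have $(\tau\rtimes f)|_{\UU_n}=\tau\rtimes(f|_{\UU_{m-1}})+\Ind_H^{\UU_n}(\nu\otimes f)$.
\end{proposition}

\begin{proof}
By Witt's theorem, $\UU(V)/\UU_n$ is the set of vectors $w$ with $(w,w)=(v,v)$, and the $P$-orbit of such a vector is determined by whether or not it lies in $X^\perp$. In Mackey's formula, the orbit of $w$ contributes the induction of $\tau\otimes f$ from $P\cap\UU(w^\perp)$ to $\UU(w^\perp)\cong\UU_n$.

The orbit inside $X^\perp$ is present exactly when $m>0$, and then it contains a vector $w\in W$. The group $P\cap\UU(w^\perp)$ is parabolic with Levi factor $\GL_r(\Fqq)\times\UU_{m-1}$, which gives the first term.

The other orbit contains $v$. By Witt's theorem again, $h\mapsto h_X$ maps $P\cap\UU_n$ onto the stabilizer of the linear form $(\,\cdot\,,v)$ on $X$, which is $M_r$. The preimage of $Z_r$ is $H$. By \eqref{tau}, the restriction of $\tau\otimes f$ to $P\cap\UU_n$ is thus $\Ind_H^{P\cap\UU_n}(\nu\otimes f)$, which gives the second term.
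\end{proof}

\subsection{The Fourier-Jacobi case}
Let $n=m+2r$ and $\UU_n=\UU(V)$. Fix $\delta\in\Fqq^\times$ of trace zero and a nontrivial character $\psi_0$ of $\Fq$. Let $\cH(V)=V\times\Fq$ be the Heisenberg group of the symplectic form $\mathrm{Tr}_{\Fqq/\Fq}\big(\delta(\,\cdot\,,\cdot\,)\big)$, and identify $y\in V$ with $(y,0)$. The Weil representation $\omega_V$ of $\cH(V)\rtimes\UU(V)$ is irreducible on $\cH(V)$ with central character $\psi_0$, and its character on $\UU(V)$ is \eqref{weil}; see \cite[Theorem 3.3 and Corollary 4.9.2]{Ger}.

For $h\in P_M$ we have $hy_r-y_r\in X^\perp$. Hence $h\mapsto y_r^{-1}\cdot h\cdot y_r$, followed by the projection given by $X^\perp/X=W$, is a homomorphism
\[
\phi:P_M\longrightarrow (X^\perp\times\Fq)\rtimes P\longrightarrow\cH(W)\rtimes\UU(W).
\]
It is trivial on $M_r$, it is the identity on $\UU(W)$, and on the unipotent radical $N$ of $P$ it is the natural map onto $\cH(W)$. The Fourier-Jacobi datum of \cite[\S12]{GGP1} and \cite[(1.6)]{LW1} is
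\[
H=P_Z,\qquad \nu=\psi_r\otimes\phi^*\omega_W.
\]

\begin{proposition}\label{fj}
For $f\in\cC_m$, we have $\omega_n\otimes(\tau\rtimes f)=\tau\rtimes(\omega_m\otimes f)+\Ind_H^{\UU_n}(\nu\otimes f)$.
\end{proposition}

\begin{proof}
It suffices to show that
\begin{equation}\label{mixed}
\omega_n|_P=\omega_m+\Ind_{P_M}^P\phi^*\omega_W.
\end{equation}
Indeed $\tau|_{P_M}=\Ind_H^{P_M}\psi_r$ by \eqref{tau}, so the proposition follows on multiplying \eqref{mixed} by $\tau\otimes f$ and inducing to $\UU_n$.

Formula \eqref{mixed} is the usual mixed model, whose derivation we recall. Let $S$ be the space of vectors in $\omega_V$ fixed by the abelian subgroup $X\subset\cH(V)$. By the Stone-von Neumann theorem, $S$ is the irreducible representation of $\cH(W)$ with central character $\psi_0$, and $\omega_V$ is the direct sum of the $X$-eigenspaces $yS$ for $y\in Y\cong V/X^\perp$. By Schur's lemma, $h\in P$ acts on $S$ as $\chi(h)\omega_W(h_W)$ for some linear character $\chi$ of $P$. The other summands are permuted transitively by $P$, and the stabilizer $P_M$ of $y_rS$ acts on it through $\chi\otimes\phi^*\omega_W$. So \eqref{mixed} holds with its right-hand side multiplied by $\chi$.

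If $h$ lies in the Levi subgroup preserving $X$ and $Y$, this decomposition and \eqref{weil} give
\[
\omega_n(h)=\chi(h)\,|Y^h|\,\omega_m(h_W)=\chi(h)\,\omega_n(h),
\]
so $\chi(h)=1$. A scalar $c\in\GL(X)$ with $c^{q+1}\neq1$ centralizes no nontrivial element of $N$, so every element of $N$ is a commutator with $c$. Hence $\chi=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
By symmetry we may assume that $n\geq m$. Comparing Propositions \ref{bessel} and \ref{fj} with \eqref{comm}, by means of \eqref{basic2}, we find
\[
\Ind_H^{\UU_n}(\nu\otimes\pi')=
\begin{cases}
(-1)^{r}A_{m-n}\pi', & \text{if } n=m+2r-1,\\
(-1)^{n+r}A_{m-n}\pi', & \text{if } n=m+2r.
\end{cases}
\]
For $n=m$ this is \eqref{basic2} itself. In both cases the sign equals $(-1)^{n+\lfloor n/2\rfloor+\lfloor m/2\rfloor}$. By the definition of the derivatives,
\[
\langle\pi,A_{m-n}\pi'\rangle=\sum_j(-1)^j\langle\pi^{(j)},\pi'^{(j+m-n)}\rangle,
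\]
and the theorem follows on putting $j=n-i$. \qed

\section{The Gan-Gross-Prasad problem}\label{sec5}

Let $J$ be the automorphism of $\cC$ that acts on $\cC_i$ by $(-1)^i$. As multiplicities are nonnegative, Theorem \ref{thm3} gives
\begin{equation}\label{abs}
m(\pi,\pi')=\big|\langle J\cD\pi,\cD\pi'\rangle\big|,
\end{equation}
so we only need to know the irreducible characters up to sign.

\subsection{Unipotent representations}
For partitions $\kappa$ and $\lambda$, write $\kappa\prec\lambda$ if $\lambda_i-\kappa_i\in\{0,1\}$ for all $i$, that is, if $\lambda/\kappa$ is a vertical strip. By Lemma \ref{taylor}, $\cD$ preserves $\Lambda$. There it is adjoint to multiplication by $\exp\big(\sum_d(-1)^{d-1}p_d/d\big)$, which is the sum of all the elementary symmetric functions. So Pieri's rule \cite[I, (5.17)]{M} gives
\begin{equation}\label{pieri}
\cD s_\lambda=\sum_{\kappa\prec\lambda}s_\kappa.
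\end{equation}

\begin{lemma}\label{comb}
If $\lambda$ and $\lambda'$ are not close, no partition satisfies $\kappa\prec\lambda$ and $\kappa\prec\lambda'$. If they are close, then with $\mu_i=\min(\lambda_i,\lambda_i')$,
\[
\sum_{\kappa\prec\lambda,\ \kappa\prec\lambda'}t^{|\mu|-|\kappa|}=\prod_{j\geq1}\big(1+t+\cdots+t^{c_j(\lambda,\lambda')}\big).
\]
\end{lemma}

\begin{proof}
The first assertion is clear. Suppose that $\lambda$ and $\lambda'$ are close. If $\lambda_i\neq\lambda_i'$ or $\mu_i=0$, then necessarily $\kappa_i=\mu_i$. The remaining indices form the intervals $I_j=\{i : \lambda_i=\lambda_i'=j\}$, $j\geq1$. On $I_j$, the partition $\kappa$ is obtained from $\mu$ by lowering the last $k_j$ entries by one, for some $0\leq k_j\leq c_j(\lambda,\lambda')$. Every choice of the $k_j$ gives a partition, because $\mu$ is a partition and $\mu_{i+1}\leq j-1$ when $i$ is the last index of $I_j$.
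\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
We have $\pi_\lambda=\pm s_\lambda$ and $\sigma=\pm\pi\circ s_{\lambda'}$. By \eqref{abs} and Lemma \ref{taylor},
\[
m(\pi_\lambda,\sigma)=\big|\langle J\cD s_\lambda,\ \cD\pi\circ\cD s_{\lambda'}\rangle\big|.
\]
Since $1\notin s$, the character $\pi$ is a polynomial in the elements of $\cB$ other than the $p_d$, and hence so is $\cD\pi$. A monomial involving any such element is orthogonal to $\Lambda$. So only the constant term $\langle\pi,\gamma_\ell\rangle=\pm\langle\pi,\Gamma_\ell\rangle$ of $\cD\pi$ contributes. As the Schur functions are orthonormal, \eqref{pieri} gives
\[
m(\pi_\lambda,\sigma)=\langle\pi,\Gamma_\ell\rangle\cdot\Big|\sum_{\kappa\prec\lambda,\ \kappa\prec\lambda'}(-1)^{|\kappa|}\Big|.
\]
The first factor is $1$ if $\pi=\pi_s^{reg}$, and $0$ otherwise. By Lemma \ref{comb} with $t=-1$, the second factor is $1$ if $\lambda$ and $\lambda'$ are $2$-transverse, and $0$ otherwise. This proves Theorem \ref{thm2}, and Theorem \ref{thm1} is the case $\ell=0$.
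\end{proof}

\subsection{Arbitrary representations}
The same computation applies when neither representation is unipotent. Let $[a]$ run over the orbits of $a\mapsto a^{-q}$ on $\overline{\mathbb F}_q^\times$. By duality, the elements of $\cB$ can be labelled $p_k[a]$ with $k\geq1$, where $p_k[a]$ has degree $k\cdot\#[a]$ and squared norm $k$. Thus $\cC$ is, isometrically, a tensor product of copies of $\Lambda$, one for each orbit. By \cite{LS}, every irreducible character is up to sign a product of Schur functions $s_{\lambda[a]}$, one from each copy.

\begin{corollary}
Let $\pi$ and $\pi'$ be irreducible representations of finite unitary groups, labelled by the families of partitions $(\lambda[a])$ and $(\lambda'[a])$. Then $m(\pi,\pi')\neq0$ if and only if $\lambda[a]$ and $\lambda'[a]$ are $2$-transverse whenever $\#[a]$ is odd and close whenever $\#[a]$ is even. In that case
\[
m(\pi,\pi')=\prod_{\#[a]\ \mathrm{even}}\ \prod_{j\geq1}\big(1+c_j(\lambda[a],\lambda'[a])\big).
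\]
\end{corollary}

\begin{proof}
Both $J$ and $\cD$ act on each copy of $\Lambda$ separately, so \eqref{abs} is a product over the orbits. If $\#[a]$ is odd, the factor is the alternating sum computed above. If $\#[a]$ is even, then $J$ acts trivially and $\cD p_k[a]=p_k[a]-1$, so that $\cD s_\lambda=\sum_{\kappa\prec\lambda}(-1)^{|\lambda|-|\kappa|}s_\kappa$ in this copy. The factor is then given by Lemma \ref{comb} with $t=1$.
\end{proof}

In the Bessel case, the factorization of $m(\pi,\pi')$ over the orbits $[a]$ is due to Wang \cite{W}.

\end{document}
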